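\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent\ignorespaces}{\hfill$\Box$\bigskip}

\begin{document}

\title{A short proof of Nikiforov's spectral condition for cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nikiforov proved that if $n$ is large, then every graph of order $n$ with
spectral radius above $\sqrt{\lfloor n^{2}/4\rfloor}$ has cycles of all
lengths from $3$ to $n/320$.

We give a self-contained proof of less than a page, which works for every $n$
and yields all lengths up to $n/8$. The only spectral fact used is that no
eigenvalue of a nonnegative symmetric matrix exceeds its largest row sum.

The same argument gives a stronger form of Nikiforov's stability theorem.
\end{abstract}

\section*{Introduction}

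This note gives a short proof of a basic result of spectral extremal graph
theory.

Write $\mu(G)$ for the largest adjacency eigenvalue of a graph $G$. Nikiforov
\cite{Nik08} showed that if the order $n$ of $G$ is large and
$\mu(G)>\sqrt{\lfloor n^{2}/4\rfloor}$, then $G$ contains the cycle $C_{t}$
whenever $3\leq t\leq n/320$. His proof repeatedly deletes a vertex with least
eigenvector entry. It then applies a spectral bound on the number of
triangles, the Erd\H{o}s--Gallai theorem, and a theorem on cycles in
nonbipartite graphs of large minimum degree.

The constant $1/320$ was raised to $1/160$ by Ning and Peng \cite{NiPe20}, to
$1/7$ by Zhai and Lin \cite{ZhLi23}, to $1/4-o(1)$ by Li and Ning
\cite{LiNi23}, to $1/3-o(1)$ by Zhang \cite{Zha24}, and to the optimal
$(3-\sqrt{5})/2-o(1)$ by Ning and Zhai \cite{NiZh26}. The proofs in
\cite{LiNi23} and \cite{NiZh26} invoke Nikiforov's theorem for the short odd
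cycles. The most elementary proof known to us is that of Zhai and Lin, which
is valid for all $n$. It combines the Erd\H{o}s--Gallai theorem, a bipartite
analogue of it, and a structural analysis of the neighborhood of a vertex.

We prove the following statement without any of these tools.

\begin{theorem}
\label{th1}If $G$ is a graph of order $n$ and
$\mu(G)>\sqrt{\lfloor n^{2}/4\rfloor}$, then $C_{t}\subset G$ for all integers
$t$ with $3\leq t\leq n/8$.
\end{theorem}

As noted in \cite{Nik08}, the hypothesis cannot be weakened, since the
balanced complete bipartite graph has spectral radius exactly
$\sqrt{\lfloor n^{2}/4\rfloor}$.

Our argument also describes the graphs that nearly reach this value and miss a
short cycle length.

\begin{theorem}
\label{th2}Let $0<\theta\leq2^{-8}$. If $G$ is a graph of order $n$ and
$\mu(G)>(1/2-\theta)n$, then at least one of the following is true:

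(i) $C_{t}\subset G$ for all integers $t$ with $3\leq t\leq n/16$;

(ii) $G$ has an induced bipartite subgraph of order greater than
$(1-3\theta^{1/2})n$ and minimum degree greater than $(1/2-4\theta^{1/2})n$.
\end{theorem}

This contains Theorem 2 of \cite{Nik08}, which requires $\theta<2^{-16}$ and
large $n$, and has $n/321$, $4\theta^{1/3}$, $7\theta^{1/3}$ in place of
$n/16$, $3\theta^{1/2}$, $4\theta^{1/2}$.

Both theorems follow from a single inequality, in which $e(X,Y)$ counts the
edges between $X$ and $Y$.

\begin{lemma}
\label{le1}Let $t\geq3$ be an integer. If a graph $G$ of order $n$ contains no
$C_{t}$, then it has disjoint, possibly empty, vertex sets $X$ and $Y$ such
that
\[
\mu(G)^{2}\leq e(X,Y)+2t\left(  n-|X|-|Y|\right)  .
\]
\end{lemma}

The closest earlier argument is that of Zhai and Lin \cite{ZhLi23}. Like them,
we start from inequality (\ref{row}) below, due to Favaron, Mah\'{e}o and
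Sacl\'{e} \cite{FMS93}, and close alternating paths into cycles through one
vertex. Row sums and paths with ends in a neighborhood were used earlier for
even cycles by Nikiforov \cite{Nik10}. Passing to a subgraph of large minimum
degree is also standard; for this problem see \cite{LiNi23}. What we add is the
extremal choice of the pair $(X,Y)$, which replaces the structural analysis by
a comparison with one other pair.

\section*{Proofs}

All graphs are finite and simple. For a graph $G$ with vertex set $V$, we
denote:

- by $\Gamma(u)$ the neighborhood of a vertex $u$, and by $d(u)$ its degree;

- by $e(X,Y)$ the number of ordered pairs $(x,y)\in X\times Y$ such that $x$
and $y$ are adjacent.

The sets $X,Y\subset V$ may overlap here; an edge inside $X\cap Y$ is then
counted twice.

\subsubsection*{Proof of Lemma \ref{le1}}

\begin{proof}
Let $A$ be the adjacency matrix of $G$ and let $\mu=\mu(G)$. Being an
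eigenvalue of $A^{2}$, the number $\mu^{2}$ is at most the largest row sum of
$A^{2}$. Hence there is a vertex $u$ whose neighborhood $U=\Gamma(u)$
satisfies
\begin{equation}
\mu^{2}\leq\sum_{v\in U}d(v)=e(U,V). \label{row}
\end{equation}
Choose $X\subset U$ and $Y\subset V$, possibly empty or overlapping, so as to
maximize
\[
f(X,Y)=e(X,Y)-t|X|-t|Y|.
\]
Removing a vertex from one of the two sets does not increase $f$. Thus every
vertex of $X$ has at least $t$ neighbors in $Y$, and every vertex of $Y$ has
at least $t$ neighbors in $X$.

We claim that
\begin{equation}
e(U,X)=0. \label{zero}
\end{equation}
Suppose that $v_{0}\in U$ is adjacent to $v_{1}\in X$. Extend this edge
greedily to a path $v_{0}v_{1}\ldots v_{t-1}$ in $G-u$, taking $v_{2}\in Y$,
$v_{3}\in X$, $v_{4}\in Y$, and so on. This is possible because $v_{i-1}$ has
at least $t$ neighbors in the set prescribed for $v_{i}$, and only the $i<t$
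vertices $u,v_{0},\ldots,v_{i-2}$ must be avoided. Since $X\subset U$, we get
the cycle $uv_{0}v_{1}\ldots v_{t-2}u$ if $t$ is odd, and the cycle
$uv_{1}\ldots v_{t-1}u$ if $t$ is even. In either case its length is $t$, and
this contradiction proves (\ref{zero}).

Every vertex of $Y$ has a neighbor in $X$, so (\ref{zero}) shows that
$Y\cap U=\varnothing$. In particular, $X$ and $Y$ are disjoint and
$|U|\leq n-|Y|$. Also, (\ref{row}) and (\ref{zero}) give
$e(U,V\setminus X)=e(U,V)\geq\mu^{2}$. By the choice of $X$ and $Y$,
\[
e(X,Y)-t|X|-t|Y|\geq f(U,V\setminus X)\geq\mu^{2}-t(n-|Y|)-t(n-|X|),
\]
which rearranges to the required inequality.
\end{proof}

\subsubsection*{Proof of Theorem \ref{th1}}

\begin{proof}
Suppose that $G$ has no $C_{t}$, where $3\leq t\leq n/8$. Take $X$ and $Y$ from
Lemma \ref{le1} and put $s=|X|+|Y|$. As $s\leq n$, we have
$e(X,Y)\leq s^{2}/4\leq ns/4$, and so
\[
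\mu(G)^{2}\leq e(X,Y)+2t(n-s)\leq\frac{ns}{4}+\frac{n(n-s)}{4}=\frac{n^{2}}{4}.
\]
Since $e(X,Y)+2t(n-s)$ is an integer, we get
$\mu(G)^{2}\leq\lfloor n^{2}/4\rfloor$, contrary to the hypothesis.
\end{proof}

\subsubsection*{Proof of Theorem \ref{th2}}

\begin{proof}
Suppose that $G$ has no $C_{t}$, where $3\leq t\leq n/16$. We derive
\emph{(ii)} from Lemma \ref{le1} by a routine deletion of atypical vertices.
Take $X$ and $Y$ from the lemma and put
\[
\varepsilon=\theta^{1/2}\leq1/16,\qquad s=|X|+|Y|,\qquad m=|X||Y|-e(X,Y).
\]
Since $4|X||Y|=s^{2}-(|X|-|Y|)^{2}$ and $s^{2}\leq ns$, the lemma gives
\[
\frac{n^{2}}{4}-\varepsilon^{2}n^{2}<\mu(G)^{2}\leq\frac{ns}{4}
-\frac{(|X|-|Y|)^{2}}{4}-m+\frac{n(n-s)}{8},
\]
and therefore
\[
\frac{n(n-s)}{8}+\frac{(|X|-|Y|)^{2}}{4}+m<\varepsilon^{2}n^{2}.
\]
All three terms on the left are nonnegative. Hence
$s>(1-8\varepsilon^{2})n\geq(1-\varepsilon)n$, the sizes of $X$ and $Y$ differ
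by less than $2\varepsilon n$, and $m<\varepsilon^{2}n^{2}$. In particular,
both $|X|$ and $|Y|$ exceed $(1/2-2\varepsilon)n$.

Let $X_{0}$ consist of the vertices of $X$ with fewer than $\varepsilon n$
nonneighbors in $Y$, and define $Y_{0}\subset Y$ symmetrically. The bound on
$m$ shows that $|X\setminus X_{0}|<\varepsilon n$ and
$|Y\setminus Y_{0}|<\varepsilon n$. Consequently:

- each of the classes $X_{0},Y_{0}$ has more than $(1/2-3\varepsilon)n>t$
vertices, and together they have more than $(1-3\varepsilon)n$;

- every vertex of either class has more than $(1/2-4\varepsilon)n$ neighbors
in the other;

- any two vertices of one class have more than $(1/2-5\varepsilon)n>t$ common
neighbors in the other.

It remains to see that neither class spans an edge. If $t=2r$, arrange $r$
vertices of $X_{0}$ cyclically and link consecutive ones through distinct
common neighbors in $Y_{0}$. This gives a $C_{t}$, so $t$ must be odd, say
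$t=2r+1$. If a class spans an edge, take distinct vertices
$w_{0},\ldots,w_{r}$ of this class with $w_{0}$ adjacent to $w_{r}$. Linking
$w_{i-1}$ to $w_{i}$, for $i=1,\ldots,r$, through distinct common neighbors in
the other class, we again get a $C_{t}$. Thus $X_{0}\cup Y_{0}$ induces a
bipartite subgraph as required in \emph{(ii)}.
\end{proof}

\section*{Concluding remarks}

At the cost of one classical result, the range in Theorem \ref{th1} extends to
$3\leq t\leq n/6+2$, still for every $n$; this improves the bound $n/7$ of
\cite{ZhLi23}. The result needed is the theorem of Erd\H{o}s and Gallai
\cite{ErGa59}: a graph of order $p$ with no path on $k\geq2$ vertices has at
most $(k-2)p/2$ edges.

Indeed, let $G$ have no $C_{t}$, and let $u$ and $U$ be as in (\ref{row}). In
the bipartite graph formed by the edges between $U$ and $V\setminus U$, delete
vertices of degree at most $t/2$, one at a time, for as long as possible. Let
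$X\subset U$ and $Y\subset V\setminus U$ be the sets that remain, and put
$s=|X|+|Y|$. Then
\[
e(U,V\setminus U)\leq s^{2}/4+t(n-s)/2.
\]
The proof of (\ref{zero}) still applies, since at each step at most $t/2$ of
the vertices to be avoided lie on the relevant side. So all edges inside $U$
lie in $U\setminus X$. This set has at most $n-s$ vertices, and it spans no
path on $t-1$ vertices, as $u$ would close such a path into a $C_{t}$. Hence
$e(U,U)\leq(t-3)(n-s)$, and for $t\leq n/6+2$ we obtain
\[
e(U,V)\leq s^{2}/4+(3t/2-3)(n-s)\leq n^{2}/4.
\]
As $e(U,V)$ is an integer, (\ref{row}) gives
$\mu(G)^{2}\leq\lfloor n^{2}/4\rfloor$.\bigskip

Inequality (\ref{row}) alone cannot give the optimal constant of
\cite{NiZh26}. Join a clique of order $k=\lceil n/7\rceil$ to an independent
set of order $n-k$. For $u$ in the clique,
$e(\Gamma(u),V)=(13/49+o(1))n^{2}$, which exceeds $n^{2}/4$ for large $n$, yet
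no cycle is longer than $2k$.

Zhai and Lin \cite{ZhLi23} suggested looking for the best constant valid for
all orders. It lies between $1/6$ and $(3-\sqrt{5})/2$, and we ask whether the
upper bound is the truth.\bigskip

\textbf{Question }\emph{Does every graph }$G$\emph{ of order }$n$\emph{ with
}$\mu(G)>\sqrt{\lfloor n^{2}/4\rfloor}$\emph{ contain }$C_{t}$\emph{ for all
integers }$t$\emph{ with }$3\leq t\leq(3-\sqrt{5})n/2$\emph{?}

\begin{thebibliography}{9}

\bibitem{ErGa59}P. Erd\H{o}s and T. Gallai, On maximal paths and circuits of
graphs, \emph{Acta Math. Acad. Sci. Hungar.} \textbf{10} (1959), 337--356.

\bibitem{FMS93}O. Favaron, M. Mah\'{e}o and J.-F. Sacl\'{e}, Some eigenvalue
properties in graphs (conjectures of Graffiti -- II), \emph{Discrete Math.}
\textbf{111} (1993), 197--220.

\bibitem{LiNi23}B. Li and B. Ning, Eigenvalues and cycles of consecutive
lengths, \emph{J. Graph Theory} \textbf{103} (2023), 486--492;
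arXiv:2110.05670.

\bibitem{Nik08}V. Nikiforov, A spectral condition for odd cycles in graphs,
\emph{Linear Algebra Appl.} \textbf{428} (2008), 1492--1498; arXiv:0707.4499.

\bibitem{Nik10}V. Nikiforov, The spectral radius of graphs without paths and
cycles of specified length, \emph{Linear Algebra Appl.} \textbf{432} (2010),
2243--2256.

\bibitem{NiPe20}B. Ning and X. Peng, Extensions of the Erd\H{o}s--Gallai
theorem and Luo's theorem, \emph{Combin. Probab. Comput.} \textbf{29} (2020),
128--136.

\bibitem{NiZh26}B. Ning and M. Zhai, Nikiforov's spectral consecutive cycle
problem and the connected-matching method, preprint (2026), arXiv:2607.24361.

\bibitem{ZhLi23}M. Zhai and H. Lin, A strengthening of the spectral chromatic
critical edge theorem: books and theta graphs, \emph{J. Graph Theory}
\textbf{102} (2023), 502--520; arXiv:2102.04041.

\bibitem{Zha24}W. Zhang, The spectral radius, maximum average degree and
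cycles of consecutive lengths of graphs, \emph{Graphs Combin.} \textbf{40}
(2024), Paper No. 32.

\end{thebibliography}

\end{document}
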